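# The ball is optimal in the polyharmonic Brezis–Merle inequality near the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Brezis–Merle inequality for $(-\Delta)^m$ with Dirichlet conditions on every open set of finite measure in $\mathbb R^{2m}$, with a constant that depends on the set only through its volume. For every $m\ge2$ and every exponent in an interval ending at the critical one, we determine the best such constant. Balls are the only optimal sets, and we give a stability estimate. In $\mathbb R^4$ we also obtain an explicit constant for all subcritical exponents, and the sharp one when the Green function is nonnegative.

## 1. Introduction

Let $n=2m$, $c_m=[2^{2m-1}\pi^m(m-1)!]^{-1}$ and $\Lambda_m=n/c_m$. Put $\Gamma_y(z)=\log(1/|z-y|)$, and let $B$ be the unit ball.

Let $\Omega\subset\mathbb R^n$ be open with $0<|\Omega|<\infty$. Its Green function $G_\Omega(\cdot,y)$ is the solution of $(-\Delta)^mG=\delta_y$ in $\Omega$ that differs from a cut-off of $c_m\Gamma_y$ by an element of $H_0^m(\Omega)$. It is symmetric and smooth off the diagonal. For $f\in L^1(\Omega)$, the solution of the Dirichlet problem $(-\Delta)^mu=f$ is
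$$u=\int_\Omega G_\Omega(\cdot,y)f(y)\,dy .$$
On smooth bounded domains this is the very weak solution [2]. Set
$$S_\Omega(\alpha)=\sup_{f\ne0}\int_\Omega e^{\alpha|u|/\|f\|_1},\qquad J_{\Omega,\alpha}(y)=\int_\Omega e^{\alpha|G_\Omega(x,y)|}dx .$$
By Boggio's formula, $G_B(\cdot,0)=c_ma$, where
$$a(z)=\int_{|z|}^1(1-s^2)^{m-1}\frac{ds}s\ \text{ in }B,\qquad a=0\ \text{ outside }B.$$
Define
$$K_m(\alpha)=\frac1{|B|}\int_Be^{\alpha c_ma},\qquad \eta_m=\frac12\sum_{j=1}^{m-1}\frac1j .$$

### Previous results

For $m=1$, Brezis and Merle [1] proved that $S_\Omega(\alpha)<\infty$ for $\alpha<4\pi$. Alberico and Ferone [4] and Fontana and Morpurgo [5] obtained
$$S_\Omega(\alpha)\le\frac{4\pi}{4\pi-\alpha}|\Omega|=K_1(\alpha)|\Omega|,$$
which is sharp on discs.

For $m\ge2$ the Green function can change sign, and those symmetrization arguments do not apply. Do Ó, Sani and Silva first proved $S_B(\alpha)\le256\pi^4/(32\pi^2-\alpha)$ in $\mathbb R^4$ [3]. The best general result is their theorem [2]: on a **smooth bounded** domain,
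$$S_\Omega(\alpha)=\max_yJ_{\Omega,\alpha}(y)<\infty\qquad(0<\alpha<\Lambda_m).$$
They evaluate this constant only for the ball, where it is $K_m(\alpha)|B|$. They also express its growth as $\alpha\uparrow\Lambda_m$ through the Robin function
$$\mathcal R_\Omega(y)=\lim_{x\to y}\,[G_\Omega(x,y)-c_m\Gamma_y(x)].$$
Their proof uses a logarithmic bound of Mayboroda and Maz'ya [6], whose leading constant is unspecified. We do not use that bound.

Recent isoperimetric inequalities for clamped plates [7, 8] concern energies and eigenvalues. I know of no earlier result showing that the ball maximizes $S_\Omega(\alpha)$ for any $m\ge2$ and $0<\alpha<\Lambda_m$.

### New results

**Theorem 1.** Let $m\ge2$. There are $\alpha_m\in(0,\Lambda_m)$ and $C_m,\kappa_m>0$ with the following properties. Let $\Omega\subset\mathbb R^{2m}$ be any open set with $|\Omega|=|B_R|<\infty$, and let $y\in\Omega$.

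(a) For $\alpha_m\le\alpha<\Lambda_m$,
$$\frac{J_{\Omega,\alpha}(y)}{|\Omega|}\le K_m(\alpha)-\kappa_m\Big(\frac{|\Omega\triangle B_R(y)|}{|\Omega|}\Big)^2 .$$

(b) For $0<\alpha<\Lambda_m$, we have $J_{\Omega,\alpha}(y)\le(K_m(\alpha)+C_m\alpha)|\Omega|$.

(c) $|G_\Omega(x,y)|\le c_m\log^+(R/|x-y|)+C_m$ for all $x\in\Omega\setminus\{y\}$.

(d) $\mathcal R_\Omega(y)\le\mathcal R_{B_R}(0)=c_m(\log R-\eta_m)$, with equality only if $|\Omega\triangle B_R(y)|=0$.

As in [1, 2], Jensen's inequality for the measure $|f|\,dy/\|f\|_1$ gives $S_\Omega(\alpha)\le\sup_yJ_{\Omega,\alpha}(y)$. Data concentrating at $y$, together with Fatou's lemma, give the reverse inequality. Also $J_{\Omega,\alpha}\equiv\infty$ for $\alpha\ge\Lambda_m$. Theorem 1 therefore has the following consequence.

**Corollary.** On every nonempty open set of finite measure, $S_\Omega(\alpha)<\infty$ exactly when $\alpha<\Lambda_m$. For $\alpha_m\le\alpha<\Lambda_m$,
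$$\int_\Omega\exp\Big(\frac{\alpha|u|}{\|f\|_1}\Big)dx\le K_m(\alpha)\,|\Omega| .$$
The constant $K_m(\alpha)$ is optimal. It can be lowered on every $\Omega$ that is not a ball up to a null set.

**Theorem 2.** Let $m=2$, let $\Omega\subset\mathbb R^4$ be open of finite measure, and let $y\in\Omega$. Put $\vartheta=\frac12$. Then
$$\Big|\Big\{8\pi^2|G_\Omega(\cdot,y)|>\log\tfrac1r-\tfrac\vartheta2(1-r^2)\Big\}\Big|\le r^4|\Omega|\qquad(0<r<1).$$
Hence, for all $0<\alpha<32\pi^2$ and $\beta=\alpha/8\pi^2$,
$$J_{\Omega,\alpha}(y)\le4|\Omega|\int_0^1r^{3-\beta}e^{-\beta\vartheta(1-r^2)/2}dr<\frac{32\pi^2}{32\pi^2-\alpha}|\Omega| .$$
If $\Omega$ is smooth and bounded and $G_\Omega(\cdot,y)\ge0$, both statements hold with $\vartheta=1$. This gives the sharp bound $J_{\Omega,\alpha}(y)\le K_2(\alpha)|\Omega|$ for all $\alpha<32\pi^2$.

I do not compute $\alpha_m$. I also do not know whether the ball is optimal among all open sets when $\alpha<\alpha_m$.

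The main idea for Theorem 1 is to factor $(-\Delta)^m$ through the trace-free part of $\nabla^m$, which annihilates the regular part of $a$. We combine this with a weighted positivity argument modelled on Maz'ya's [9]. The proof of Theorem 2 is independent of this.

## 2. Preliminaries

**Reduction.** Exhaust $\Omega$ by smooth bounded open sets $\Omega_j\ni y$. The orthogonal projections of $H^m_0(\Omega)$ onto $H_0^m(\Omega_j)$ converge strongly to the identity. Hence $G_{\Omega_j}(\cdot,y)-G_\Omega(\cdot,y)\to0$ in $H^m$. These differences are polyharmonic in $\Omega_j$, so they also tend to $0$ locally uniformly in $\Omega$. The estimates we prove pass to the limit, using Fatou's lemma where needed.

After translating and scaling, we may thus assume that
$$\Omega\text{ is smooth and bounded (possibly disconnected)},\qquad y=0,\qquad|\Omega|=|B|.$$
Put $g=G_\Omega(\cdot,0)/c_m$, extended by zero. Then $g-\Gamma_0$ is smooth in $\Omega$. Away from $0$, both $g$ and $a$ are $C^{m-1,1}$. Their derivatives of order at most $m-1$ vanish off $\Omega$ and off $B$, respectively.

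The letters $C,\kappa$ denote positive constants depending only on $m$. We write $\sigma=|\mathbb S^{n-1}|$ and $\langle X,X'\rangle=\int_{\mathbb R^n}X\cdot X'$.

**The operator $A$.** Let $(Y_j)$ be a basis of the real homogeneous harmonic polynomials of degree $m$, orthogonal and with equal norms on the sphere. Scale it so that $\sum_jY_j(\xi)^2=c_m|\xi|^{2m}$. Define $Av=(Y_j(\partial)v)_j$. Then $A^*A=c_m(-\Delta)^m$, so
$$\langle A\Gamma_p,Av\rangle=v(p)\quad(v\in C_c^\infty(\mathbb R^n)),\qquad\langle Ag,Av\rangle=v(0)\quad(v\in C_c^\infty(\Omega)).\tag{1}$$

Hobson's classical formula reads
$$Y_j(\partial)\,\varphi(|z|^2)=2^m\varphi^{(m)}(|z|^2)\,Y_j(z).$$
Thus $A$ annihilates polynomials in $|z|^2$ of degree less than $m$. In $B$ we have $a=\Gamma_0-\eta_m+q$, where
$$q(z)=\int_0^{|z|}\frac{1-(1-s^2)^{m-1}}s\,ds$$
is such a polynomial and $0\le q\le C|z|^2$. With $T=A\Gamma_0$, it follows that
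$$Aa=T\mathbf 1_B,\qquad|T|^2=\sigma^{-1}|z|^{-n}.\tag{2}$$

**Singular test functions.** We use identities like (1) for fields that are $O(|z-p|^{-m})$ near a point $p$ and bounded near a second point $p'$. They extend to compactly supported $v$ that are of class $H^m$ (respectively $H^m_0(\Omega)$) away from $p,p'$ and satisfy, for $1\le k\le m$,
$$\nabla^kv=O\big(|z-p|^{-k}\log^{-2}|z-p|\big)\ \text{ near }p,\qquad\nabla^kv=O(|z-p'|^{-k})\ \text{ near }p'.\tag{3}$$
To see this, use cut-offs at scale $\varepsilon$ to replace $v$ by its limit $v(p)$ near $p$ and by $0$ near $p'$. The errors are $O(1/|\log\varepsilon|)$ and $O(\varepsilon^m|\log\varepsilon|)$.

Note that $g/a=1+(g-a)/a$ satisfies the first condition at $p=0$, with limit $1$.

## 3. The deficit

Let $\gamma(z)=\min(|z|,1)$ and $d(z)=\min(||z|-1|,1)$, and put
$$Z=\int_{\Omega\triangle B}\gamma^{2-n}d\ \le C .$$
For $\lambda\in\mathbb R$ define
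$$\zeta_\lambda=\lambda a-g,\qquad e_\lambda=(\lambda T-Ag)\mathbf 1_\Omega,\qquad\mathcal D(\lambda)=\int\gamma^2|e_\lambda|^2+\lambda^2Z .$$
By (2),
$$A\zeta_\lambda=e_\lambda+\lambda T(\mathbf 1_B-\mathbf 1_\Omega).\tag{4}$$

Fix the number $c$ by $\int_{B\setminus B_{1/2}}\zeta_c=0$. Write $\zeta=\zeta_c$, $e=e_c$ and $\mathcal D=\mathcal D(c)$. For $\theta\in\mathbb S^{n-1}$ let
$$\ell(\theta)=\big|\{r\in(\tfrac12,2):r\theta\in\Omega\triangle B\}\big| .$$

Let $w=|z|^2$ on $B_{1/2}$ and $w=1$ elsewhere. Since $|B\setminus\Omega|=|\Omega\setminus B|$ and $n\ge4$,
$$\int_{B\setminus\Omega}w|z|^{-n}-\int_{\Omega\setminus B}|z|^{-n}=\int_{B\setminus\Omega}(w|z|^{-n}-1)+\int_{\Omega\setminus B}(1-|z|^{-n})\ge\tfrac12Z.\tag{5}$$

**Lemma 1.** For every $\lambda$:

(i) $\int_{\mathbb S^{n-1}}\ell^2+|\Omega\triangle B|^2\le CZ$.

(ii) $\|\zeta_\lambda\|^2_{H^{m-1}(\mathbb R^n)}\le C\mathcal D(\lambda)$.

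(iii) $|\lambda-c|^2+\mathcal D\le C\mathcal D(\lambda)$.

*Proof.* (i) The integral of $|r-1|$ over a set of length $\ell$ is at least $\ell^2/4$. Outside the shell $\{\frac12<|z|<2\}$ we have $d\ge\frac12$. So $\int\ell^2\le CZ$ and $|\Omega\triangle B|\le C\int\ell+CZ\le C\sqrt Z$.

(ii) Let $\phi$ be a test field. Hardy's inequality gives $\|\phi/\gamma\|_2\le C\|\phi\|_{H^1}$. The Sobolev inequality on rays gives
$$\int_{\mathbb S^{n-1}}\sup_{1/2<r<2}|\phi(r\theta)|^2d\theta\le C\|\phi\|_{H^1}^2.$$
Pair (4) with $\phi$. Use the second bound and (i) for the last term of (4) on the shell, and the first bound for everything else. This gives
$$|\langle A\zeta_\lambda,\phi\rangle|\le C\mathcal D(\lambda)^{1/2}\|\phi\|_{H^1},$$
that is,
$$\int\frac{|\xi|^{2m}}{1+|\xi|^2}|\hat\zeta_\lambda|^2d\xi\le C\mathcal D(\lambda).$$
Since $\zeta_\lambda$ vanishes outside a set of measure at most $2|B|$, we have $\|\hat\zeta_\lambda\|_\infty\le C\|\zeta_\lambda\|_2$. So a small fixed ball of frequencies carries at most half of $\|\zeta_\lambda\|_2^2$, and (ii) follows.

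(iii) We have $(\lambda-c)\int_{B\setminus B_{1/2}}a=\int_{B\setminus B_{1/2}}\zeta_\lambda$, so (ii) bounds $|\lambda-c|$. Also $\mathcal D\le2\mathcal D(\lambda)+C|\lambda-c|^2$. ∎

**Proof of Theorem 1(d).** The function $\zeta_1$ is smooth near $0$, and $c_m\zeta_1(0)=\mathcal R_B(0)-\mathcal R_\Omega(0)$. The field $e_1$ is smooth near $0$ and, by (1), orthogonal to $AC_c^\infty(\Omega)$. Cutting off $g$ near $0$ gives $\langle e_1,Ag\rangle=0$. By (1), (4) and (5),
$$\zeta_1(0)=\langle T,A\zeta_1\rangle=\|e_1\|_2^2+\int_{B\setminus\Omega}|T|^2-\int_{\Omega\setminus B}|T|^2\ge\kappa|\Omega\triangle B|^2.\qquad∎$$

Lemma 1 says that $\zeta=O(\sqrt{\mathcal D})$. The next lemma shows that the radial moments of $c\zeta$ are $O(\mathcal D)$.

**Lemma 2.** Let $0<s\le\frac12$, and let $\rho$ be radial, bounded and supported in $\{s\le|z|\le1\}$. Then
$$\Big|c\int\rho\zeta\Big|\le C(m,s)\|\rho\|_\infty\mathcal D .$$

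*Proof.* Constants here may depend on $s$. Subtracting a multiple of $\mathbf 1_{B\setminus B_{1/2}}$ from $\rho$ does not change $\int\rho\zeta$. So we may assume $\int\rho a=0$ and $|\rho|\le1$. Then $\int\rho\zeta=-\int\rho g$.

Let $U=\Gamma_0*\rho$, so that $A^*AU=\rho$. The derivatives of $U$ of order less than $2m$ are locally bounded, and the radial equation bounds those of order $2m$. In $B_s$, the function $U$ is a polynomial in $|z|^2$ of degree less than $m$, so $AU=0$ there.

Hence $AU\cdot T$ is radial, bounded and Lipschitz, and $\int_BAU\cdot T=\int\rho a=0$. Since $|\Omega|=|B|$, this gives $|\int_\Omega AU\cdot T|\le CZ$. Now
$$c\int\rho g=c\langle AU,Ag\rangle=c^2\int_\Omega AU\cdot T-\langle cAU,e\rangle ,$$
so it remains to bound $\langle cAU,e\rangle$.

Let $v$ be $U$ minus its Taylor polynomial of degree $m-1$ in the variable $|z|^2$ at $|z|^2=1$. Then $Av=AU$, and $v$ vanishes to order $m$ on $\partial B$. Moreover $v(0)=\int_BT\cdot Av=0$.

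Put $\psi=v/a$ in $B$. Near $\partial B$, both $v/(1-|z|)^m$ and $a/(1-|z|)^m$ lie in $W^{m,\infty}$, and the latter is bounded below. So $\psi$ has a compactly supported radial extension, of class $W_{\rm loc}^{m,\infty}$ away from $0$, with
$$|\nabla^k\psi|\le C\gamma^{2-k}\qquad(0\le k\le m).$$

Write $[A,\psi]\phi=A(\psi\phi)-\psi A\phi$, and let $E=AU-\psi T-[A,\psi]a$. Then $E=0$ in $B$. The term $[A,\psi]a$ contains only derivatives of $a$ of order less than $m$, so it tends to $0$ at $\partial B$ and vanishes outside. The field $AU-\psi T$ is bounded and Lipschitz away from $0$. Therefore $|E|\le Cd\,\mathbf 1_{B^c}$.

On $\Omega$ we have
$$cAU-A(\psi g)=cE+\psi e+[A,\psi]\zeta .$$
By (1), $\langle e,A(\psi g)\rangle=(c-1)(\psi g)(0)=0$. Hardy's inequalities of order at most $m-1<n/2$ give
$$\|\gamma^{-1}[A,\psi]\zeta\|_2\le C\sum_{k<m}\|\gamma^{k+1-m}\nabla^k\zeta\|_2\le C\|\zeta\|_{H^{m-1}}.$$
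Cauchy–Schwarz and Lemma 1(ii) now give $|\langle cAU,e\rangle|\le C\mathcal D$. ∎

## 4. A pointwise comparison near the pole

Fix a radial $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/8}$. For $0<|x|\le\frac1{32}$ put
$$f_x=A^*A\big[(1-\chi)(\Gamma_x-\Gamma_0)\big],\qquad h(x)=\int f_x\zeta .$$
The function $f_x$ is supported in $\{\frac18\le|z|\le\frac14\}$, and $|f_x|\le C|x|$. Its average over $|x|=r$ is radial in $z$. Let $\bar h$ be the spherical mean of $h$. Lemmas 1 and 2 give
$$|h(x)|\le C|x|\sqrt{\mathcal D},\qquad|c\,\bar h(x)|\le C|x|\,\mathcal D.\tag{6}$$

**Lemma 3.** There is $r_0=r_0(m)>0$ such that, for $0<|x|\le r_0$ and $x\notin\partial\Omega$,
$$\frac12\Big(a(x)-\frac{g(x)^2}{a(x)}\Big)\ge\frac12(1-c^2)q(x)+c\,h(x)+\kappa\mathcal D .$$

*Proof.* **Step 1: an identity.** Let $b=a+\chi(\Gamma_x-\Gamma_0)$. It is smooth near $0$, with $b(0)=a(x)-q(x)$, and
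$$Ab=A\Gamma_x-T\mathbf 1_{B^c}-A\big[(1-\chi)(\Gamma_x-\Gamma_0)\big].$$
Let $\psi=b/a$ in $B_{1/4}$ and $\psi=1$ elsewhere. Put $I=\int_{B^c}T\cdot Ag$. From (1)–(3),
$$\langle Aa,Ab\rangle=b(0)=a(x)-\int f_xa,\qquad\langle Ag,Ab\rangle=g(x)-\int f_xg-I,$$
$$\langle Ag,A(\psi g)\rangle=b(0),\qquad\langle Aa,A(\psi g)\rangle=b(0)-I .$$
In particular $\int f_xa=q(x)$. For $\lambda\in\mathbb R$ define
$$\mathcal F=\langle A\zeta_\lambda,A(\psi\zeta_\lambda)\rangle-\frac12(\lambda-1)^2b(0)-\frac{\zeta_\lambda(x)^2}{2a(x)} .$$
Expanding with the four formulas above gives
$$\frac12\Big(a-\frac{g^2}a\Big)(x)=L(\lambda)+\mathcal F-2\lambda I,\qquad L(\lambda)=\frac{1+\lambda^2}2q(x)-\lambda\int f_xg.\tag{7}$$
The function $L$ is convex, with $L(c)=\frac12(1-c^2)q(x)+ch(x)$ and $L'(c)=h(x)$. By (6) and Lemma 1(iii),
$$L(\lambda)\ge L(c)-C|x|\mathcal D(\lambda).\tag{8}$$
We now choose $\lambda$ so that $\zeta_\lambda$ has mean zero on the sphere $|z|=2|x|$.

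**Step 2: a change of unknown.** Let $t=\log(1/|x|)$, which is large, and let $\tau(z)=\min(|z|,|z-x|)$. With $\chi_1(z)=\chi(z/(16|x|))$ put
$$\tilde a=\chi_1a+(1-\chi_1)t,\qquad\tilde b=\psi\tilde a,\qquad V=\tilde a\tilde b,\qquad\omega=\zeta_\lambda/\tilde a .$$
In $B_{2|x|}$ we have $\tilde a=a$ and $\tilde b=b$. Outside $B_{4|x|}$ we have $\tilde a=t$, and outside $B_{1/4}$ also $\tilde b=t$.

For $2|x|\le|z|\le\frac14$ we have
$$|\nabla^k(\Gamma_x-\Gamma_0)|\le C|x||z|^{-k-1},\qquad t/a\le C\big(1+\log(|z|/|x|)\big).$$
Hence, in that region,
$$|\nabla^k(\tilde a-t)|+|\nabla^k(\tilde b-t)|\le C(|x|/|z|)^{1/2}|z|^{-k}\qquad(0\le k\le2m).$$
Two facts follow. First, everywhere,
$$\tilde a,\tilde b\ge t-C,\qquad|\nabla^k\tilde a|+|\nabla^k\tilde b|\le C\tau^{-k}\ \ (1\le k\le m),\qquad|\nabla V|\le\frac{CV}{t\tau}.\tag{9}$$
Second, $A^*A\tilde a=\delta_0+\rho_1$ and $A^*A\tilde b=\delta_x+\rho_2$. Here the $\rho_i$ are supported in $\{2|x|\le|z|\le\frac14\}$ and satisfy $|\rho_i|\le C(|x|/|z|)^{1/2}|z|^{-n}$.

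Set
$$\Theta=\sum_{k=1}^m\tau^{k-m}|\nabla^k\omega|,\qquad N=\int_{B_{1/4}}V\Theta^2 .$$
The function $\omega$ is smooth near $x$. At $0$ it satisfies the first condition in (3), with limit $\lambda-1$. So $N<\infty$.

We have
$$\int_{B_{1/4}}\min\Big(\frac{|z|}{|x|},\frac{|x|}{|z|}\Big)^{1/2}\frac{\omega^2}{|z|^n}\le C\int_{B_{1/4}}|z|^{2-n}|\nabla\omega|^2\le\frac{CN}{t^2}.\tag{10}$$
Indeed, Poincaré's inequality on spheres handles $\omega-\bar\omega$. The spherical mean $\bar\omega$ vanishes at radius $2|x|$, so $\bar\omega(r)^2$ is at most $C|\log(r/(2|x|))|$ times the middle integral.

Consider the pointwise expression
$$\mathcal P=A(\tilde a\omega)\cdot A(\tilde b\omega)-\tfrac12A\tilde a\cdot A(\tilde b\omega^2)-\tfrac12A\tilde b\cdot A(\tilde a\omega^2).$$
It is unchanged when a constant is added to $\omega$. At any given point we may therefore evaluate it as if $\omega$ vanished there. Leibniz's rule and (9) then give
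$$\big|\mathcal P-V|A\omega|^2\big|\le C(\tilde a+\tilde b)\Theta^2\mathbf 1_{B_{1/4}}\le\frac CtV\Theta^2\mathbf 1_{B_{1/4}} .$$
The equations for $\tilde a$ and $\tilde b$, tested as in (3), give
$$\int\mathcal P=\mathcal F-\frac12\int(\rho_1\tilde b+\rho_2\tilde a)\omega^2 .$$
The last integral is $O(N/t)$ by (10). Therefore
$$\mathcal F\ge\int V|A\omega|^2-CN/t.\tag{11}$$

**Step 3: control of $N$.** Let $\phi=\chi(z/2)\omega$ and $N_k=\int V\tau^{2k-n}|\nabla^k\phi|^2$. For $1\le k<m$ and $p\in\{0,x\}$, integrate $V|\nabla^k\phi|^2$ by parts against
$$\operatorname{div}\big((z-p)|z-p|^{2k-n}\big)=2k|z-p|^{2k-n}.$$
Summing over $p$ and using (9) gives $N_k\le C\sqrt{N_kN_{k+1}}+CN_k/t$. So $N_k\le CN_m$ when $t$ is large.

The quadratic form $c_m|\nabla^m\phi|^2-|A\phi|^2$ has zero symbol. Exchanging one index at a time between its two factors writes it as a linear combination of terms
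$$\partial_iv\,\partial_jv'-\partial_jv\,\partial_iv'=\partial_i(v\,\partial_jv')-\partial_j(v\,\partial_iv'),$$
where $v,v'$ are derivatives of $\phi$ of order $m-1$. Integrating against $V$ gives
$$c_mN_m\le\int V|A\phi|^2+\frac Ct\sqrt{N_{m-1}N_m}.$$

In both integrations by parts, the boundary terms on spheres of radius $\varepsilon$ vanish in the limit. They are $O(|\log\varepsilon|^{-3})$ about $0$ and $O(\varepsilon^2|\log\varepsilon|)$ about $x$. Outside $B_{1/4}$ we have $V=t^2$ and $\omega=\zeta_\lambda/t$. Thus
$$N\le C\int_{B_{1/2}}V|A\omega|^2+C\|\zeta_\lambda\|_{H^{m-1}}^2.\tag{12}$$

**Step 4: conclusion.** Outside $B_{4|x|}$ we have $V|A\omega|^2=\psi|A\zeta_\lambda|^2$ and $\psi\ge1-C/t$. Recall that $\psi=1$ outside $B_{1/4}$.

Inside $B_{4|x|}$ we have $|A\zeta_\lambda|\le C\tilde a\Theta+C|\omega||z|^{-m}$ and $|z|^2\tilde a\le C|x|^2\tilde b$. With (10) this gives
$$\int_{B_{4|x|}}|z|^2|A\zeta_\lambda|^2\le C|x|^2N\le CN/t .$$
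For large $t$, (11), (12) and Lemma 1(ii) now yield
$$\mathcal F\ge\int w|A\zeta_\lambda|^2-\frac Ct\mathcal D(\lambda).$$

By (4), $|A\zeta_\lambda|^2=|e_\lambda|^2+\lambda^2|T|^2\mathbf 1_{B\setminus\Omega}$ in $B$. Outside $B$,
$$|A\zeta_\lambda|^2-2\lambda T\cdot Ag=|e_\lambda|^2-\lambda^2|T|^2\mathbf 1_\Omega .$$
Since $w\ge\gamma^2$, (5) gives
$$\int w|A\zeta_\lambda|^2-2\lambda I\ge\int\gamma^2|e_\lambda|^2+\frac{\lambda^2Z}{2\sigma}\ge\kappa\mathcal D(\lambda).$$
Insert these bounds and (8) into (7), take $r_0$ small, and apply Lemma 1(iii). ∎

**Lemma 4.** We have $\mathcal D\le C$ and $c^2\le1+C\mathcal D$. There is $r_1=r_1(m)>0$ such that
$$|g(x)|\le a(x)-h_0(x)-\kappa\mathcal D\qquad(0<|x|\le r_1,\ x\notin\partial\Omega).\tag{13}$$
Here $h_0=c(h-\bar h)$ has zero spherical means, and $|h_0(x)|\le C|x|\sqrt{\mathcal D}$.

*Proof.* We may assume $a-q\ge1$ in $B_{r_0}$. Since $g^2/a\ge c^2a-2c\zeta$, Lemma 3 gives
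$$\tfrac12(1-c^2)(a-q)\ge ch-c\zeta\quad\text{a.e. in }B_{r_0}.$$
Integrate over $B_{r_0}\setminus B_{r_0/2}$. By (6) and Lemma 2, $1-c^2\ge-C\mathcal D$.

Next, $|g|\le\frac12(a+g^2/a)$. So Lemma 3 and (6) give $|g|\le a-h_0-(\kappa-C|x|)\mathcal D$, which proves (13) for small $r_1$. Integrating (13) over $B_{r_1}$ gives $\mathcal D\le C$. Hence $|c|\le C$, and the bound on $h_0$ follows from (6). ∎

## 5. Proof of Theorem 1(a)–(c)

**Part (c).** For $|x|\le r_1$ this follows from (13). For $|x|>r_1$, shrink $\Omega$ by the factor $r_1/|x|$ and add a distant ball to restore the volume. The added ball does not affect the Green function with pole at $0$. Applying (13) to the new set gives $|g(x)|\le C$.

For (a) and (b), put $\beta=\alpha c_m\in(0,n)$ and $F(s)=e^{\beta s}-1$. Then
$$J_{\Omega,\alpha}(0)-K_m(\alpha)|B|=\int_{\mathbb R^n}\big(F(|g|)-F(a)\big).$$

**The inner region.** Fix $r_2\le r_1$ small, depending only on $m$. For a.e. $r\le r_2$, Lemma 4 bounds the mean of $e^{\beta(|g|-a)}$ over $|x|=r$ by
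$$e^{-\beta\kappa\mathcal D}(1+C\beta^2r^2\mathcal D)\le e^{-\beta\kappa\mathcal D/2}.$$
Since $\mathcal D\le C$ and $a\ge\Gamma_0-\eta_m$,
$$\int_{B_{r_2}}\big(F(|g|)-F(a)\big)\le-\frac{\kappa\beta\mathcal D}{n-\beta}.\tag{14}$$

**The outer region.** Let $O=\{|z|>r_2\}$. On $O$ the functions $g$, $a$ and $ca$ are bounded by $C$. We claim that
$$\int_O\big(F(|g|)-F(a)\big)\le C\beta\mathcal D-\kappa\beta(1-|c|)_+.\tag{15}$$
The estimates used below are invariant under $(c,g,\zeta)\mapsto(-c,-g,-\zeta)$, so assume $c\ge0$.

On the relevant range $\beta\le F'\le C\beta$, and $c\le1+C\mathcal D$. Hence (15) holds with $ca$ in place of $|g|$.

Suppose $c<\frac12$. Then
$$\int_O|F(|g|)-F(ca)|\le C\beta\|\zeta\|_1\le C\beta\sqrt{\mathcal D},$$
and Young's inequality proves (15).

Suppose $c\ge\frac12$. Taylor's formula gives, on $O$,
$$F(|g|)\le F(ca)-F'(ca)\zeta\mathbf 1_B+C\beta\big(|g|-g\mathbf 1_B\big)+C\beta\zeta^2 .$$
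By Lemmas 2 and 1, the second and fourth terms have integrals $O(\beta\mathcal D)$. It remains to show
$$\int_O\big(|g|-g\mathbf 1_B\big)\le C\mathcal D.\tag{16}$$

Note that now $Z\le4\mathcal D$. The region $|z|\ge2$ contributes at most $C|\Omega\setminus B_2|\le CZ$. In $B_{1/2}$ we have $g_-\le(|\zeta|-ca)_+\le C\zeta^2$.

For the shell, put $M(\theta)^2=\int_{1/2}^2|\partial_r^{m-1}\zeta(r\theta)|^2dr$. By Lemma 1 it suffices to prove that on each ray
$$\int_{1/2}^2\big(|g|-g\mathbf 1_B\big)\,dr\le C(\ell^2+M^2).$$
Since $g$ is bounded, we may assume $\ell<\frac12$ and $M<1$.

Every point of $[1,2]$ lies within $\ell$ of some $r_*\in[1,2]$ with $r_*\theta\notin\Omega$. At $r_*\theta$, all derivatives of $\zeta$ of order less than $m$ vanish. So
$$|\zeta(r\theta)|\le M|r-r_*|^{m-3/2}\qquad(\tfrac12\le r\le2).$$
On $[1,2]$ we have $|g|=|\zeta|$, and $g$ vanishes outside a set of length at most $\ell$. This interval contributes at most $M\ell$.

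For $r=1-s<1$ we have $ca\ge\kappa s^m$, and therefore
$$g_-\le\big(M(s+\ell)^{m-3/2}-\kappa s^m\big)_+ .$$
This vanishes for $s\ge s_0:=C(\ell+M^{2/3})$. As $m\ge2$, its integral is at most
$$CMs_0^{m-1/2}\le CMs_0^{3/2}\le CM(\ell+M).$$
This proves (16), and hence (15).

**Conclusion.** Adding (14) and (15),
$$J_{\Omega,\alpha}(0)-K_m(\alpha)|B|\le\beta\Big(C-\frac\kappa{n-\beta}\Big)\mathcal D-\kappa\beta(1-|c|)_+ .$$
Since $\mathcal D\le C$, this proves (b).

If $n-\beta$ is small in terms of $m$, the right side is at most $-\kappa\big(\mathcal D+(1-|c|)_+\big)$. Since $\mathcal D\ge c^2Z$ and $Z\le C$, this is at most $-\kappa Z$. Lemma 1(i) now gives (a). ∎

## 6. Proof of Theorem 2

Now $n=4$ and $\sigma=2\pi^2$. We need a case of the sharp $L^2$ Michael–Simon inequality of Case and Mengesha [10]; see also [11]. For completeness we give a short proof by the Alexandrov–Bakelman–Pucci method in Brendle's form [12].

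**Lemma 5.** Let $\Sigma\subset\mathbb R^4$ be a smooth closed hypersurface with unit normal $\nu$, and let $H=-\frac13\operatorname{div}_\Sigma\nu$. For smooth $f$,
$$\int_\Sigma\Big(\frac43|\nabla f|^2+H^2f^2\Big)\ge\sigma^{2/3}\Big(\int_\Sigma f^6\Big)^{1/3}.$$

*Proof.* We may assume that $\Sigma$ is connected. The quadratic form is coercive, because $H\not\equiv0$.

Suppose the infimum of the quotient is below $\sigma^{2/3}$, which is its value on $\mathbb R^3$. Aubin's theorem [13] says that the infimum is then attained by a smooth positive function. After scaling, we obtain $f>0$ with
$$-\tfrac43\Delta f+H^2f=f^5,\qquad\int_\Sigma f^6<\sigma.$$
The function $v=f^{-2}$ satisfies $\frac13\Delta v=(1+|\nabla v|^2-H^2v^2)/(2v)$.

For $\xi\in\mathbb R^4$, minimize $v(z)-\xi\cdot z$ over $\Sigma$. At a minimum point, $\xi=\nabla v+\lambda\nu$ for some $\lambda\in\mathbb R$, and $\nabla^2v-\lambda\,\mathrm{II}\ge0$. Here $\mathrm{II}$ is the second fundamental form, with trace $3H$. At such points the Jacobian of $(z,\lambda)\mapsto\xi$ is
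$$\det(\nabla^2v-\lambda\,\mathrm{II})\le\big(\tfrac13\Delta v-\lambda H\big)^3=(2v)^{-3}\big(1+|\xi|^2-(\lambda+Hv)^2\big)^3 .$$
Substitute $\lambda=L\sinh s$ with $L^2=1+|\nabla v|^2$. The area formula gives
$$\int_{\mathbb R^4}\frac{d\xi}{(1+|\xi|^2)^{7/2}}\le\int_\Sigma(2v)^{-3}\int_{\mathbb R}(1-\varphi^2)_+^3\,ds,\qquad\varphi=\frac{\sinh s+Hv/L}{\cosh s}.$$

For $\varepsilon>0$, the condition $|\varphi|<\tanh\varepsilon$ is equivalent to
$$\sinh(s-\varepsilon)<-(Hv/L)\cosh\varepsilon<\sinh(s+\varepsilon).$$
This defines an interval of length $2\varepsilon$, whatever the value of $Hv/L$. So the inner integral equals $I_0=\int_{\mathbb R}\cosh^{-6}s\,ds$. The left side equals $I_0\int_{\mathbb R^3}(1+|z|^2)^{-3}dz=I_0\sigma/8$. Hence $\int_\Sigma f^6\ge\sigma$, a contradiction. ∎

**A differential inequality.** We keep the reduction of Section 2, so $\Delta^2g=4\sigma\delta_0$ in $\Omega$. Put
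$$P=|\nabla g|,\qquad Q=\tfrac13(\Delta g)^2+\tfrac23|\nabla^2g|^2,\qquad W(t)=\frac1\sigma\int_{g=t}P^3 .$$
For $\phi\in C_c^\infty(\mathbb R)$, test the equation with $v=\int_0^g\phi$. This function satisfies the boundary conditions and is constant near $0$. Using the bilinear form $\int\big(\frac13\Delta g\,\Delta v+\frac23\nabla^2g:\nabla^2v\big)$, we obtain
$$4\sigma\int_0^\infty\phi=\int\Big(\phi(g)Q+\tfrac13\phi'(g)\operatorname{div}(P^2\nabla g)\Big)=\int\Big(\phi(g)Q-\tfrac13\phi''(g)P^4\Big).$$
We have $\nabla^2g=0$ a.e. on $\{P=0\}$. The coarea formula therefore shows that $W\in W^{2,1}_{\rm loc}(\mathbb R)$, and we take its continuous representative. For a.e. $t$,
$$\frac13W''=\frac1\sigma\int_{g=t}\frac QP-4\cdot\mathbf 1_{t>0},\qquad W'=\frac1\sigma\int_{g=t}\frac{\operatorname{div}(P^2\nabla g)}P .$$

By Sard's theorem, almost every nonempty level set is a smooth closed hypersurface $\Sigma$. On it, let $\nu=\nabla g/P$ and $X=\nabla^2g(\nu,\nu)$. Then
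$$\Delta g=X-3HP,\qquad|\nabla^2g|^2\ge X^2+2|\nabla_\Sigma P|^2+3H^2P^2 .$$
Consequently
$$\operatorname{div}(P^2\nabla g)=3P^2(X-HP),\qquad Q\ge(X-HP)^2+4H^2P^2+\tfrac43|\nabla_\Sigma P|^2 .$$
Apply Cauchy–Schwarz to the first term of this lower bound, and Lemma 5 with $f=\sqrt P$ to the other two. Where $W>0$ we get
$$\frac13W''\ge\frac{(W')^2}{9W}+4W^{1/3}-4\cdot\mathbf 1_{t>0}.$$
For $p=W^{2/3}$ this reads
$$p''\ge8-8p^{-1/2}\mathbf 1_{t>0}\qquad\text{a.e. on }\{p>0\}.\tag{17}$$
Moreover, $p=0$ for very negative $t$. Since $g-\Gamma_0$ is smooth near $0$, we have $p\to1$ as $t\to\infty$.

**Comparison.** Define $p_\vartheta$ on $[0,\infty)$ by
$$p_\vartheta(t)=(1-\vartheta r^2)^2,\qquad t=\log\tfrac1r-\tfrac\vartheta2(1-r^2),\qquad0<r\le1 .$$
Then $p_\vartheta'=4(1-\sqrt{p_\vartheta})$, so $p_\vartheta$ satisfies (17) with equality. It tends to $1$ at infinity.

For $t<0$ set $p_{1/2}(t)=(\frac12+2t)_+^2$. This extension is $C^{1,1}$, and $p_{1/2}''\le8$ for $t<0$.

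By (17), the difference $p-p_{1/2}$ is convex on any component of $\{p>p_{1/2}\}$. It also tends to $0$ at both ends of that component, which is impossible. Hence $p\le p_{1/2}$ on $\mathbb R$. In particular, $p(\pm t)\le p_{1/2}(t)$ for $t>0$.

If $g\ge0$, then $p(0)=0$ by continuity. The same argument on $(0,\infty)$ gives $p\le p_1$.

**Volumes of level sets.** We finish with Talenti's argument [14]. For $t\ge0$ let $\mu_\pm(t)=|\{\pm g>t\}|$. For a.e. $t>0$, the isoperimetric and Hölder inequalities give
$$\sigma(4\mu_\pm)^3\le\mathcal H^3(\{g=\pm t\})^4\le\sigma W(\pm t)(-\mu_\pm')^3 .$$
So $-\mu_\pm'\ge4\mu_\pm/\sqrt{p_\vartheta}$. Since $dt=-\sqrt{p_\vartheta}\,dr/r$, integration gives $\mu_\pm(t)\le\mu_\pm(0)r^4$.

As $\mu_+(0)+\mu_-(0)\le|\Omega|$, this proves the distribution inequality. The bound on $J_{\Omega,\alpha}$ follows from the layer-cake formula. ∎
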